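\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\hdm}{\rho_{\mathrm H}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Measuring Spaces of Compact Sets:\\ A Zero--Infinity Law from Digit Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

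\begin{document}

\maketitle

\begin{abstract}
The Hausdorff measures that vanish on the hyperspace of non-empty compact subsets of $[0,1]^d$ are characterised by an integral test. This completes a classification that Boardman and Goodey began in the 1970s. The test is a special case of a sharp theorem that passes from Hausdorff measures on a separable metric space to Hausdorff measures on its hyperspace. We use it to settle the problem of Lutz, Lutz and Mayordomo of finding a hyperspace theorem for Hausdorff dimension. For spaces of locally finite box dimension, in particular for all subsets of $\RR^d$, the dimension of the hyperspace is computed exactly. The proofs represent compact sets by trees of multi-ary digits and count the arguments that these digits leave out.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

The non-empty compact subsets of a metric space $E$ form a metric space $\KKK(E)$ under the Hausdorff metric. Already $\KKK([0,1])$ has infinite dimension, so that its size has to be measured by Hausdorff measures $\HHH^h$ whose gauge $h$ decays exponentially. Boardman \cite{bo} showed that this space is null for $h(t)=2^{-1/t}$, but not $\sigma$-finite for $h(t)=2^{-t^{-s}}$ with $0<s<1$. Goodey \cite{go} took up the problem of classifying all gauges for which it is null, and obtained a partial characterisation. Bandt and Baraki \cite{bb} proved related results on the non-existence of invariant measures on hyperspaces.

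A second line of research asks how the dimension of $\KKK(E)$, taken with respect to the gauges $2^{-t^{-s}}$, depends on $E$. McClure \cite{mc1,mc2} determined the box dimensions and, for suitably separated self-similar sets, the Hausdorff dimension. Kloeckner \cite{kl} studied the same scale on Hilbert cubes and Wasserstein spaces. Lutz, Lutz and Mayordomo \cite{llm} passed to general gauge families. Under growth conditions on the family, they proved that the packing dimension of an analytic set is a lower bound for the correspondingly gauged packing dimension of its hyperspace. They posed it as an open problem to find such a theorem for Hausdorff dimension. The difficulty is that one needs compact sets that are complicated at all small scales, and not merely at infinitely many.

To our knowledge, both problems have remained open. The purpose of this paper is to solve them. We start from the idea of Spreen \cite{sp}, who builds on joint work with Berger, of treating the hyperspace as a digit space with \emph{multi-ary} digits. A compact set is named by an infinite tree, and the digit at a node has one argument for each piece of the space that the set meets. Our observation is that the information in such a name can be read off from the arities. At each node there is just one digit of full arity. Every missing argument removes a piece of the space for good, and the removed pieces are disjoint. Thus, information at one scale is paid for by space that is lost at all later scales. We determine this trade-off exactly.

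For the cube the outcome is as follows. Let $h$ be any gauge and $g(t):=t^d\log^+(1/h(t))$. Then $\KKK([0,1]^d)$ is $\HHH^h$-null if
\[
\int_0^1\frac{g(t)}{\log(e+1/g(t))}\,\frac{dt}{t}=\infty,
\]
and it is not $\sigma$-finite for $\HHH^h$ otherwise. No regularity of $h$ is assumed.

The convergence half needs nothing of the underlying space but separability and positive Hausdorff measure. Consequently, the Hausdorff dimension of $\KKK(E)$ in the exponential scale is at least the Hausdorff dimension of $E$, for every separable metric space $E$. More generally, we find a necessary and sufficient condition for a weakly doubling gauge family to admit such a theorem. The condition is not automatic: there are doubling families for which the inequality fails for $E=[0,1]$.

The inequality may be strict. For spaces of locally finite box dimension we show that the exact value is the largest growth rate, at all small scales, of the number of $\delta$-isolated points of a compact subset. This number agrees with none of the Hausdorff, packing and box dimensions in general.

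Some of our tools have a longer history. Tree codes for closed sets occur also in algorithmic randomness \cite{bbc}, and describing a compact subset of the line by the sizes of its gaps goes back to Besicovitch and Taylor \cite{bt}. We use the mass distribution principle, and nested partitions of the kind constructed in \cite{ch,krs}. Placing independent choices in disjoint small regions is a device that appears in the embeddings of \cite{kl}.

Section~\ref{sec-gauge} collects facts on gauges and introduces the series on which the test is based. In Section~\ref{sec-tree} the tree representation is set up for totally bounded spaces. The two halves of the test are derived in Sections~\ref{sec-null} and~\ref{sec-large}, and they are combined in Section~\ref{sec-law}. Section~\ref{sec-dim} contains the hyperspace Hausdorff dimension theorem, and Section~\ref{sec-iso} the exact formula.

\section{Gauges and Hausdorff measures}\label{sec-gauge}

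Throughout, $(E,\rho)$ is a non-empty separable metric space, $B(x,r)$ is the open ball in $E$, and $\hdm$ is the Hausdorff metric on $\KKK(E)$. Logarithms are natural, and $\log^+u:=\log\max\{u,1\}$.

\begin{definition}
A \emph{gauge} is a non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ that is continuous at $0$ and vanishes exactly at $0$. It is \emph{doubling} if there is a constant $C$ with $h(2t)\le Ch(t)$, for all $t\le1$.
\end{definition}

For $0<\varepsilon\le\infty$, let $\HHH^h_\varepsilon(A)$ be the infimum of $\sum_i h(\diam A_i)$ over all countable covers of $A$ by bounded sets $A_i$ of diameter at most $\varepsilon$. Then $\HHH^h:=\sup_\varepsilon\HHH^h_\varepsilon$ is the \emph{Hausdorff measure} and $\HHH^h_\infty$ the \emph{content}. The content is countably subadditive, vanishes on points, and has the same null sets as $\HHH^h$. If $h'=o(h)$ at $0$, then every set that is $\sigma$-finite for $\HHH^h$ is null for $\HHH^{h'}$ (cf.\ \cite{ro}).

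The mass distribution principle will be applied in the following form.

\begin{lemma}\label{lem-mass}
Let $h$ be a gauge, $(b_n)_{n\ge k}$ a sequence of positive integers, and $(r_n)_{n\ge k}$ a strictly decreasing null sequence. Let $F$ map $\prod_{n\ge k}\{1,\dots,b_n\}$ into a metric space $Y$. Suppose that
\begin{enumerate}
\item sequences that first differ at position $n$ have images at distance at least $r_n$, and
\item $b_k\cdots b_n\cdot h(r_{n+1})\ge1$, for all large $n$.
\end{enumerate}
Then $\HHH^h(Y)\ge1$.
\end{lemma}
\begin{proof}
Give the product its uniform probability measure. If $r_{n+1}\le\diam A<r_n$, all sequences in $F^{-1}[A]$ agree up to position $n$. For large $n$, the outer measure of $F^{-1}[A]$ is therefore at most $(b_k\cdots b_n)^{-1}\le h(\diam A)$. If $\diam A=0$, then $F^{-1}[A]$ has at most one element. It is null, since $b_k\cdots b_n\to\infty$ by (2). Now sum over a sufficiently fine cover of $Y$.
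\end{proof}

Next, we define the series that compares a gauge $f$ for $E$ with a gauge $h$ for $\KKK(E)$. Set $\lambda(0):=0$ and
\[
\lambda(u):=\frac{u}{\log(e+1/u)}\qquad(u>0).
\]
This function is increasing and $\lambda(u)\le u$. For $c\ge1$ we have $\log(e+1/u)\le(1+\log c)\log(e+1/(cu))$, whence
\begin{equation}\label{eq-lambda}
\lambda(cu)\le c^2\lambda(u).
\end{equation}

\begin{definition}
Let $f$ be a continuous gauge. Its \emph{$n$-th scale} $\delta_n$ is the largest $t\in(0,1]$ with $f(t)=2^{-n}f(1)$. For a gauge $h$, let $G_h(t):=\log^+(1/h(t))$ and
\[
S(f,h):=\sum_{n\ge0}\lambda\bigl(2^{-n}G_h(\delta_n)\bigr).
\]
\end{definition}

The scales decrease strictly from $1$ to $0$, and they do not change if $f$ is multiplied by a positive constant.

\begin{lemma}\label{lem-series}
Let $f$ be a continuous gauge and $h$ a gauge.
\begin{enumerate}
\item\label{lem-series-1} If $f$ is doubling and $S(f,h)<\infty$, then $S(f,h')<\infty$ for $h'(t):=h(t/2)$.
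\item\label{lem-series-2} If $f(t)=t^s$ with $s>0$, then $S(f,h)<\infty$ if, and only if, $\int_0^1\lambda(t^sG_h(t))\,dt/t<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v_n:=2^{-n}G_h(\delta_n)$.

(\ref{lem-series-1}) Let $2^k$ exceed the doubling constant. Then $f(\delta_n/2)>f(\delta_{n+k})$, and so $\delta_n/2>\delta_{n+k}$. Hence $2^{-n}G_{h'}(\delta_n)\le2^kv_{n+k}$, and (\ref{eq-lambda}) applies.

(\ref{lem-series-2}) Here $\delta_n=2^{-n/s}$, so the intervals $[\delta_{n+1},\delta_n]$ all have the same measure for $dt/t$. On the $n$-th of them, $v_n/2\le t^sG_h(t)\le2v_{n+1}$. Use (\ref{eq-lambda}) again.
\end{proof}

\section{Digit trees of compact sets}\label{sec-tree}

In \cite{sp} the pieces of a space are its images under compositions of finitely many self-maps. We have to deal with spaces that are not self-similar, and therefore use partitions instead.

\begin{definition}
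Let $1\ge d_0\ge d_1\ge\cdots$ be positive numbers tending to $0$. A \emph{cell system of mesh $(d_n)$} on $E$ is a sequence $(\PPP_n)_{n\ge0}$ of finite partitions of $E$ into non-empty sets, each refining the previous one, such that the members of $\PPP_n$ have diameter at most $d_n$. These are the \emph{cells of level $n$}. The system is \emph{centred} if each cell $C$ of level $n$ comes with a \emph{centre} $c$ such that $B(c,d_n/100)\subseteq C$.
\end{definition}

We regard $E$ as the only cell of level $-1$. The \emph{children} of a cell are the cells of the next level that it contains, and it is their \emph{parent}.

\begin{lemma}\label{lem-cells}
A totally bounded space has a centred cell system of any given mesh.
\end{lemma}
\begin{proof}
Let $r_k:=8^{-k}$, and let $Y_k$ be a maximal subset of $E$ with mutual distances at least $r_k$. It is finite, and every point is at distance less than $r_k$ from it. Attach each point of $Y_{k+1}$ to a nearest point of $Y_k$, its predecessor.

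Given $x\in E$, consider for each $k$ the points $y\in Y_k$ with $\rho(x,y)\le8r_k/7$. Such points exist, and their predecessors are again of this kind. By K\"onig's Lemma we can choose such points $y_k(x)$ so that $y_k(x)$ is the predecessor of $y_{k+1}(x)$, for all $k$. The fibres of the maps $y_k$ form successively finer partitions into sets of diameter less than $3r_k$.

If $y\in Y_k$ and $\rho(x,y)<r_k/4$, then $\rho(y_{k+1}(x),y)<r_k/7+r_k/4<r_k/2$. So $y$ is the predecessor of $y_{k+1}(x)$, that is, $y_k(x)=y$. Thus, the fibre over $y$ contains $B(y,r_k/4)$. Let $\PPP_n$ be the partition belonging to the least $k$ with $3r_k\le d_n$. For this $k$ we have $r_k/4>d_n/96$.
\end{proof}

Fix a cell system. Each non-empty set $\{C_1,\dots,C_r\}$ of children of a cell $C$ defines an $r$-ary \emph{digit}
\[
[C_1,\dots,C_r](A_1,\dots,A_r):=A_1\cup\dots\cup A_r\qquad(\emptyset\ne A_i\subseteq C_i).
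\]
A non-empty set $A\subseteq C$ is a value of exactly one of these digits, namely the one that lists the children meeting $A$. The \emph{digit tree} of $A$ in $C$ is defined co-recursively: its root carries this digit, and its immediate subtrees are the digit trees of the sets $A\cap C_i$ in $C_i$. If the cells are the pieces of a unary digit space whose digits are injective with disjoint ranges, this is the tree that names a compact set in \cite{sp}. We keep track of the arguments by which the digits fall short of full arity.

\begin{definition}
A cell is \emph{omitted} by $K\in\KKK(E)$ if it is disjoint from $K$, while its parent meets $K$. The \emph{defect} $\Delta_n(K)$ is the number of omitted cells of level $n$, and $M_n(K):=\Delta_0(K)+\dots+\Delta_n(K)$.
\end{definition}

\begin{proposition}\label{pn-count}
Let $(\PPP_n)$ be a cell system of mesh $(d_n)$.
\begin{enumerate}
\item\label{pn-count-1} The cells omitted by a compact set, taken over all levels, are pairwise disjoint.
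\item\label{pn-count-2} Let $M,N$ be reals with $0<M\le N$ and $2|\PPP_n|\le N$. Then $\set{K\in\KKK(E)}{M_n(K)\le M}$ can be covered by at most $(eN/M)^M$ sets of diameter at most $d_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(\ref{pn-count-1}) If two cells intersect, one is a descendant of the other. A proper descendant of an omitted cell is not omitted, as its parent misses the set.

(\ref{pn-count-2}) A cell of level $n$ misses $K$ exactly if it is contained in an omitted cell of level at most $n$. Hence, two compact sets that omit the same cells up to level $n$ meet the same members of $\PPP_n$, and their distance is at most $d_n$. The number $p$ of distinct sets occurring as cells of level at most $n$ is less than $2|\PPP_n|$, since under inclusion they form a tree with $|\PPP_n|$ leaves in which every inner node branches. Finally,
\[
\sum_{i\le M}\binom pi\le\Bigl(\frac NM\Bigr)^M\sum_{i}\binom pi\Bigl(\frac MN\Bigr)^i=\Bigl(\frac NM\Bigr)^M\Bigl(1+\frac MN\Bigr)^p\le\Bigl(\frac{eN}M\Bigr)^M.\qedhere
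\]
\end{proof}

\section{Null hyperspaces}\label{sec-null}

By the first part of Proposition~\ref{pn-count}, a digit tree cannot have a large defect at all levels. By the second part, it has a short description wherever its defect is small. We now make this quantitative.

\begin{proposition}\label{pn-null}
Let $f$ be a continuous gauge with scales $\delta_n$, and $h$ a gauge with $S(f,h)=\infty$. Suppose that $E$ has a cell system of mesh $(\delta_n)$ such that $|\PPP_n|=O(2^n)$ and $\sum_n2^{-n}\Delta_n(K)<\infty$, for each $K\in\KKK(E)$. Then $\HHH^h(\KKK(E))=0$.
\end{proposition}
\begin{proof}
Set $u_n:=\min\{2^{-n}G_h(\delta_n),1\}$ and $J:=\set{n\ge1}{u_n\ge n2^{-n}}$. Truncation at $1$ preserves divergence, and the terms outside $J$ have a finite sum. So,
\begin{equation}\label{eq-div}
\sum_{n\in J}\lambda(u_n)=\infty.
\end{equation}

Choose $A\ge1$ with $2|\PPP_n|\le A2^n$, for all $n$. For $0<u\le1$ we have $\log(1/\lambda(u))\le2\log(e+1/u)$. Hence, if $\varepsilon\in(0,1)$ is small enough, then for all these $u$,
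\[
\varepsilon\lambda(u)\log\frac{eA}{\varepsilon\lambda(u)}\le\varepsilon u\Bigl(\log\frac{eA}{\varepsilon}+2\Bigr)\le\frac u2.
\]
For $n\in J$, let
\[
\AAA_n:=\set{K\in\KKK(E)}{M_n(K)\le\varepsilon\lambda(u_n)2^n}.
\]
By Proposition~\ref{pn-count}(\ref{pn-count-2}) with $N=A2^n$, at most $\exp(2^nu_n/2)$ sets of diameter at most $\delta_n$ cover $\AAA_n$. Since $h(\delta_n)\le\exp(-2^nu_n)$, the sum of the values of $h$ at their diameters is at most $\exp(-2^nu_n/2)\le e^{-n/2}$.

For each $K$ we have $\sum_n2^{-n}M_n(K)=2\sum_n2^{-n}\Delta_n(K)<\infty$. In view of (\ref{eq-div}), $K\in\AAA_n$ for infinitely many $n\in J$. Therefore $\HHH^h_{\delta_k}(\KKK(E))\le\sum_{n\ge k}e^{-n/2}$, for every $k$, and the statement follows.
\end{proof}

\begin{definition}
The space $E$ is \emph{$f$-bounded} if there is a constant $P$ such that $\sum_if(r_i)\le P$, for every family of pairwise disjoint balls $B(x_i,r_i)$ with $0<r_i\le1$.
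\end{definition}

For instance, $E$ is $f$-bounded if it carries a finite Borel measure $\mu$ with $\mu(B(x,r))\ge f(r)$, for all $x\in E$ and $0<r\le1$.

\begin{theorem}\label{thm-null}
Let $f$ be a continuous doubling gauge and $E$ be $f$-bounded. If $S(f,h)=\infty$, then $\HHH^h(\KKK(E))=0$.
\end{theorem}
\begin{proof}
There is no infinite family of disjoint balls of equal radius, so $E$ is totally bounded. Take a centred cell system of mesh $(\delta_n)$. As $f$ is doubling, there is some $c>0$ with $f(\delta_n/100)\ge c2^{-n}$, for all $n$. The balls around the centres of the cells of level $n$ are disjoint, whence $|\PPP_n|\le2^nP/c$. The balls around the centres of the cells omitted by $K$ are disjoint as well, whence $\sum_n2^{-n}\Delta_n(K)\le P/c$. Apply Proposition~\ref{pn-null}.
\end{proof}

Every continuous gauge, doubling or not, has a test space.

\begin{example}\label{ex-cantor}
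Let $Z_f$ be $\{0,1\}^\NN$, where two distinct sequences have distance $\delta_n$ if their longest common prefix has length $n$. This is a compact ultrametric space. A set of diameter $\delta_n$ lies in a cylinder of uniform measure $2^{-n}=f(\delta_n)/f(1)$. So, $\HHH^f(Z_f)>0$. The cylinders form a cell system of mesh $(\delta_n)$ with $|\PPP_n|=2^n$ and $\sum_n2^{-n}\Delta_n(K)\le1$. Thus, $\HHH^h(\KKK(Z_f))=0$ whenever $S(f,h)=\infty$.
\end{example}

\section{Large hyperspaces}\label{sec-large}

In the opposite direction we generate compact sets by digits with a prescribed defect: at stage $n$ there will be $\ell_n$ possible arguments, of which $m_n$ are left out. As $E$ need not be totally bounded, no cell system is fixed in advance. The possible arguments are points, and they are chosen after the earlier digits are known. The first lemma provides the numbers.

\begin{lemma}\label{lem-numbers}
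Let $f$ be a continuous gauge with scales $\delta_n$, and $S(f,h)<\infty$. Then there are integers $1\le m_n\le\ell_n$ such that
\[
\sum_n2^{-n}m_n<\infty,\qquad\lim_{n\to\infty}2^{-n}\sum_{k\le n}\ell_k=0,\qquad\binom{\ell_n}{m_n}\ge h(\delta_{n+1})^{-2}.
\]
\end{lemma}
\begin{proof}
Let $u_n:=\max\{2^{1-n}G_h(\delta_{n+1}),(n+1)^{-2}\}$. By (\ref{eq-lambda}), $\sum_n\lambda(u_n)<\infty$. In particular, $u_n\to0$. Set
\[
m_n:=\lceil2^{n+1}\lambda(u_n)\rceil,\qquad q_n:=\bigl\lceil\sqrt{e+1/u_n}\,\bigr\rceil,\qquad\ell_n:=q_nm_n.
\]
The first requirement is clear. Since $q_n=O(u_n^{-1/2})$ and $u_n^{-1/2}\le n+1$, we have $2^{-n}\ell_n\le q_n(2u_n+2^{-n})\to0$, which implies the second. For the third,
\[
\log\binom{\ell_n}{m_n}\ge m_n\log q_n\ge2^nu_n\ge2G_h(\delta_{n+1}).\qedhere
\]
\end{proof}

The second lemma will guarantee that the generated sets are compact.

\begin{lemma}\label{lem-annuli}
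Let $\HHH^f(E)>0$. Then there are a point $z\in E$, sets $E_j\subseteq E$ and numbers $\gamma_j>0$, for $j\ge1$, such that
\begin{enumerate}
\item $\HHH^f_\infty(E_j)>0$,
\item $E_j$ has distance at least $\gamma_j$ from $z$ and from every $E_i$ with $i\ne j$, and
\item every neighbourhood of $z$ contains all but finitely many $E_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E$ is Lindel\"of, there is a point $z$ all of whose neighbourhoods have positive content. By countable subadditivity, for each $\beta>0$ there is some $\alpha\in(0,\beta)$ so that $\set{x}{\alpha\le\rho(x,z)<\beta}$ has positive content. Choose such annuli $E_j$ successively, with radii $\alpha_j<\beta_j$ satisfying $\beta_{j+1}\le\alpha_j/2$, and set $\gamma_j:=\alpha_j/2$.
\end{proof}

\begin{theorem}\label{thm-large}
Let $f$ be a continuous gauge with $\HHH^f(E)>0$, and $h$ a gauge with $S(f,h)<\infty$. Then $\KKK(E)$ is not $\sigma$-finite for the Hausdorff measure with gauge $t\mapsto h(2t)$. If $f$ is doubling, it is not $\sigma$-finite for $\HHH^h$.
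\end{theorem}
\begin{proof}
We may assume that $f(1)=1$. Let $r_n:=\delta_n/2$. Then a ball of radius $r_n$ has content at most $2^{-n}$. Take the data from the two lemmas and write $c_j:=\HHH^f_\infty(E_j)$. Choose $n_1<n_2<\cdots$ so that for all $n\ge n_j$,
\begin{equation}\label{eq-room}
r_n\le\gamma_j\qquad\text{and}\qquad\sum_{k\ge n_j}2^{-k}m_k+2^{-n}\sum_{k\le n}\ell_k<c_j.
\end{equation}

At each stage $n\ge n_1$ we will have a set $V_n$ of $\ell_n$ points. A digit at this stage is the choice of a subset $O_n\subseteq V_n$ of $m_n$ points to be omitted. Let $n_j\le n<n_{j+1}$, and suppose that $V_k$ and $O_k$ are given for $n_1\le k<n$. We claim that there is a set $V_n\subseteq E_j$ of $\ell_n$ points such that
\begin{enumerate}
\item[(a)] each point of $V_n$ has distance at least $r_n$ from the other points of $V_n$ and from all $V_k$ with $k<n$, and
\item[(b)] each point of $V_n$ has distance at least $r_k$ from $O_k$, for all $k<n$.
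\end{enumerate}
Stages $k<n_j$ impose no restriction. Indeed, if $n_i\le k<n_{i+1}$ with $i<j$, then $V_k\subseteq E_i$ has distance at least $\gamma_i\ge r_k\ge r_n$ from $E_j$. Now pick the points of $V_n$ one after the other. Each time we have to avoid at most $\sum_{k\le n}\ell_k$ balls of radius $r_n$ and, for $n_j\le k<n$, a further $m_k$ balls of radius $r_k$. By (\ref{eq-room}), their union has content less than $c_j$, so it does not cover $E_j$. This proves the claim.

Fix one such $V_n$ for every finite sequence of earlier digits, and number its subsets of size $m_n$ from $1$ to $b_n:=\binom{\ell_n}{m_n}$. Then every $\omega\in\prod_{n\ge n_1}\{1,\dots,b_n\}$ determines sets $V_n$ and $O_n$, for all $n\ge n_1$. Define
\[
F(\omega):=\{z\}\cup\bigcup_{n\ge n_1}(V_n\setminus O_n).
\]
Each $E_j$ contains only finitely many points of $F(\omega)$, and the $E_j$ converge to $z$. So, $F(\omega)\in\KKK(E)$.

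Every $x\in O_n$ has distance at least $r_n$ from $F(\omega)$. For the point $z$ this follows from (\ref{eq-room}), for the points of stages up to $n$ from (a), and for those of later stages from (b). Suppose that $\omega$ and $\omega'$ first differ at position $n$. Then they share the set $V_n$, and some point of it is omitted by $\omega$, but belongs to $F(\omega')$. Hence,
\[
\hdm(F(\omega),F(\omega'))\ge r_n.
\]

The gauge $h^*(t):=h(2t)^2$ satisfies $b_nh^*(r_{n+1})\ge1$. By Lemma~\ref{lem-mass}, $\HHH^{h^*}(\KKK(E))\ge1$. As $h^*(t)=o(h(2t))$, the first statement follows. If $f$ is doubling, Lemma~\ref{lem-series}(\ref{lem-series-1}) allows us to apply it to $t\mapsto h(t/2)$, which gives the second.
\end{proof}

Note that the sets $F(\omega)$ are convergent sequences. This is why $E$ need not be analytic, or even contain an uncountable compact set.

\section{The zero--infinity law}\label{sec-law}

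Theorems~\ref{thm-null} and~\ref{thm-large} involve the same series. Together they decide every gauge.

\begin{theorem}\label{thm-law}
Let $f$ be a continuous doubling gauge, and $E$ an $f$-bounded space with $\HHH^f(E)>0$. For every gauge $h$ one of the following alternatives holds:
\begin{enumerate}
\item $S(f,h)=\infty$, and $\HHH^h(\KKK(E))=0$.
\item $S(f,h)<\infty$, and $\KKK(E)$ is not $\sigma$-finite for $\HHH^h$.
\end{enumerate}
\end{theorem}

With $f(t)=t^s$, $s>0$, the hypotheses are met by every compact space carrying a measure for which balls of radius $r\le1$ have mass comparable to $r^s$. Examples are compact Riemannian manifolds and self-similar sets with the open set condition \cite{hu}. The next statement, for $E=[0,1]$, is the classification sought in \cite{go}.

\begin{corollary}\label{cor-cube}
Let $E\subseteq\RR^d$ have positive outer Lebesgue measure, and let $h$ be a gauge. Then $\HHH^h(\KKK(E))=0$ if, and only if,
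\[
\int_0^1\lambda\Bigl(t^d\log^+\frac1{h(t)}\Bigr)\frac{dt}t=\infty.
\]
Otherwise, $\KKK(E)$ is not $\sigma$-finite for $\HHH^h$.
\end{corollary}
\begin{proof}
Let $f(t):=t^d$ and use Lemma~\ref{lem-series}(\ref{lem-series-2}). If the integral converges, Theorem~\ref{thm-large} applies to $E$. If it diverges, Theorem~\ref{thm-null} applies to each cube $[-k,k]^d$, and the hyperspaces of these cubes cover $\KKK(E)$.
\end{proof}

\begin{example}
For real $a$ and small $t$, let
\[
h_a(t):=\exp\Bigl(-\frac{1}{t^d\,\log(1/t)\,(\log\log(1/t))^a}\Bigr).
\]
After the substitution $L=\log(1/t)$, the integrand is asymptotic to $L^{-1}(\log L)^{-a-1}$. So, $\KKK([0,1]^d)$ is null for $a\le0$ and not $\sigma$-finite for $a>0$.
\end{example}

\section{The hyperspace Hausdorff dimension theorem}\label{sec-dim}

We now turn to the problem of Lutz, Lutz and Mayordomo. Gauge families and their jumps are defined as in \cite{llm}.

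\begin{definition}
A \emph{gauge family} $\varphi$ consists of continuous gauges $\varphi_s$, $s>0$, with $\varphi_t=o(\varphi_s)$ at $0$ whenever $s<t$. For a metric space $Y$,
\[
\dimH^\varphi Y:=\inf\set{s>0}{\HHH^{\varphi_s}(Y)=0}.
\]
The \emph{jump} of $\varphi$ is the gauge family $\tilde\varphi$ with $\tilde\varphi_s(r):=2^{-1/\varphi_s(r)}$, for $r>0$. We call $\varphi$ \emph{weakly doubling} if $\varphi_t(2r)=O(\varphi_s(r))$ whenever $s<t$.
\end{definition}

Let $\varphi$ be weakly doubling and $s<t$. By inserting a parameter between $s$ and $t$ we see that $\varphi_t(2r)\le\varphi_s(r)$ for small $r$, and hence
\begin{equation}\label{eq-jump}
\tilde\varphi_t(2r)\le\tilde\varphi_s(r).
\end{equation}
In particular, $\tilde\varphi$ is weakly doubling too.

\begin{theorem}\label{thm-dim}
For a weakly doubling gauge family $\varphi$ the following are equivalent:
\begin{enumerate}
\item\label{thm-dim-1} $\dimH^{\tilde\varphi}\KKK(E)\ge\dimH^\varphi E$, for every separable metric space $E$.
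\item\label{thm-dim-2} The same inequality holds for every compact ultrametric space $E$.
\item\label{thm-dim-3} Whenever $s<t$ and $(\delta_n)$ are the scales of $\varphi_t$,
\[
\sum_n\lambda\Bigl(\frac{\varphi_t(\delta_n)}{\varphi_s(\delta_n)}\Bigr)<\infty.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{eq-lambda}), the series in (\ref{thm-dim-3}) converges exactly if $S(\varphi_t,\tilde\varphi_s)<\infty$. Clearly, (\ref{thm-dim-1}) implies (\ref{thm-dim-2}).

Suppose that (\ref{thm-dim-3}) fails for some $s<t$, and let $Z:=Z_{\varphi_t}$ be as in Example~\ref{ex-cantor}. Then $\dimH^\varphi Z\ge t$ and $\dimH^{\tilde\varphi}\KKK(Z)\le s$. So, (\ref{thm-dim-2}) fails.

Finally, assume (\ref{thm-dim-3}) and let $0<s<s'<t<\dimH^\varphi E$. Then $\HHH^{\varphi_t}(E)>0$ and $S(\varphi_t,\tilde\varphi_{s'})<\infty$. By Theorem~\ref{thm-large}, $\KKK(E)$ has positive measure for the gauge $r\mapsto\tilde\varphi_{s'}(2r)$. By (\ref{eq-jump}), the same holds for $\tilde\varphi_s$. Thus, $\dimH^{\tilde\varphi}\KKK(E)\ge s$.
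\end{proof}

The condition is easy to verify in the usual cases. The second criterion below is the summability that \cite{llm} requires of a precision family.

\begin{lemma}\label{lem-suff}
Condition (\ref{thm-dim-3}) of Theorem~\ref{thm-dim} holds if for all $s<t$,
\begin{enumerate}
\item\label{lem-suff-1} there is some $\theta\in(0,1)$ with $\varphi_t^{\,\theta}=O(\varphi_s)$, or
\item\label{lem-suff-2} there is a positive null sequence $(\alpha_k)$ with $\varphi_s(\alpha_k)=O(\varphi_s(\alpha_{k+1}))$ and $\sum_k\varphi_t(\alpha_k)/\varphi_s(\alpha_k)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\lambda(u)\le u$, it suffices to sum the quotients $\varphi_t(\delta_n)/\varphi_s(\delta_n)$. In the first case they are $O(2^{-(1-\theta)n})$. In the second case every large $n$ satisfies $\alpha_{k+1}<\delta_n\le\alpha_k$, for some $k$. For fixed $k$ the corresponding numerators add up to at most $2\varphi_t(\alpha_k)$, and the denominators are at least $\varphi_s(\alpha_{k+1})$.
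\end{proof}

The family $\varphi_s(r)=r^s$ gives the ordinary Hausdorff dimension $\dimH$. We write $\Dim$ for the Hausdorff dimension with respect to its jump, that is, the gauges $2^{-r^{-s}}$.

\begin{corollary}\label{cor-dim}
For every separable metric space $E$,
\[
\Dim\KKK(E)\ge\dimH E.
\]
More generally, the $k$-fold hyperspace $\KKK^k(E)$ has Hausdorff dimension at least $\dimH E$ with respect to the $k$-fold jump of $(r^s)_{s>0}$.
\end{corollary}
\begin{proof}
The family $(r^s)$ and its iterated jumps are weakly doubling. They satisfy Lemma~\ref{lem-suff}(\ref{lem-suff-1}), with $\theta=s/t$ for the family itself and $\theta=1/2$ for every jump. As hyperspaces of separable spaces are separable, Theorem~\ref{thm-dim} can be applied $k$ times.
\end{proof}

\begin{example}
Let $\varphi_s(r):=r\,(\log(1/r))^{1-s}$ for $0<r\le1/e$, extended constantly to larger $r$. This is a family of doubling gauges, and $\dimH^\varphi[0,1]=1$. For $h=\tilde\varphi_s$, $d=1$ and $L=\log(1/t)\ge1$, the integrand in Corollary~\ref{cor-cube} is
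\[
\lambda(L^{s-1}\log2)\ge\lambda(L^{-1}\log2)\sim\frac{\log2}{L\log L}.
\]
The integral diverges for every $s>0$, and so $\dimH^{\tilde\varphi}\KKK([0,1])=0$. Thus, doubling and polynomial decay of the gauges are not enough for a hyperspace Hausdorff dimension theorem, even on the unit interval.
\end{example}

\section{Isolated points and the exact dimension}\label{sec-iso}

It remains to find the exact value of $\Dim\KKK(E)$. The cells omitted by a compact set can be turned into isolated points by adding their centres. This suggests the following invariant.

\begin{definition}
A point $x$ of $K\in\KKK(E)$ is \emph{$\delta$-isolated} if $K\cap B(x,\delta)=\{x\}$. Let $I_\delta(K)$ be the number of such points, and
\[
\iota(E):=\sup_{K\in\KKK(E)}\ \liminf_{\delta\to0}\frac{\log^+I_\delta(K)}{\log(1/\delta)}.
\]
\end{definition}

Let $N_\delta(A)$ be the largest size of a subset of $A$ with mutual distances at least $\delta$. The lower box dimension $\lbox A$ and the upper box dimension are the lower and upper limits of $\log N_\delta(A)/\log(1/\delta)$. Since $I_\delta(K)\le N_\delta(E)$, we have $\iota(E)\le\lbox E$.

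\begin{theorem}\label{thm-iso}
For every separable metric space, $\Dim\KKK(E)\ge\iota(E)$. If each point of $E$ has a neighbourhood of finite upper box dimension, in particular if $E\subseteq\RR^d$, then
\[
\Dim\KKK(E)=\iota(E).
\]
\end{theorem}
\begin{proof}
Let $0<s<\iota(E)$. Then there is a compact set $K$ with $I_{2^{-n}}(K)\ge2^{s(n+1)}$, for all large $n$. As $K$ is infinite, deleting any set of isolated points from it leaves a non-empty compact set. At stage $n\ge0$, decide for each $2^{-n}$-isolated point not considered before whether it is deleted. If two sequences of decisions first differ at stage $n$, the resulting sets have distance at least $2^{-n}$. Up to stage $n$ there are $2^{I_{2^{-n}}(K)}$ possibilities. Lemma~\ref{lem-mass}, with $r_n=2^{-n}$ and $h(r)=2^{-r^{-s}}$, yields $\Dim\KKK(E)\ge s$.

For the converse let $t>s>\iota(E)$. Countably many open sets of finite upper box dimension cover $E$, and every compact set lies in a finite union $U$ of them. So it suffices to show that $\KKK(U)$ is null for the gauge $2^{-r^{-t}}$. Take a centred cell system of mesh $(2^{-n})$ on $U$. The centres of level $n$ have mutual distances at least $2^{-n}/100$. Hence there is some $a>s$ with $2|\PPP_n|\le2^{an}$, for large $n$.

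Let $K\in\KKK(U)$, and let $K^+$ be obtained by adding to $K$ the centres of all cells it omits. There are finitely many such centres at each level, and those of level $n\ge1$ are within $2^{1-n}$ of $K$. Thus, $K^+$ is compact. By Proposition~\ref{pn-count}(\ref{pn-count-1}), an omitted cell contains no point of $K^+$ except its centre. Therefore,
\[
I_\delta(K^+)\ge M_n(K)\qquad\text{for }\delta\le2^{-n}/100.
\]
Since $s>\iota(E)$, it follows that $M_n(K)\le2^{sn}$ for infinitely many $n$. For large $n$, Proposition~\ref{pn-count}(\ref{pn-count-2}) covers all $K$ satisfying this inequality by at most $(e2^{an})^{2^{sn}}$ sets of diameter at most $2^{-n}$. The series
\[
\sum_n(e2^{an})^{2^{sn}}\,2^{-2^{tn}}
\]
converges, and each of its tails belongs to a cover of $\KKK(U)$. So, $\KKK(U)$ is null.
\end{proof}

For the usual attractors the formula can be evaluated. Recall from \cite{sp} that a \emph{digit space with unary digits} is a non-empty compact metric space $X$ together with a finite set $D$ of contractions of $X$ whose ranges cover $X$.

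\begin{corollary}\label{cor-digit}
Let $(X,D)$ be a digit space with unary bi-Lipschitz digits. Then $\Dim\KKK(X)=\lbox X$.
\end{corollary}
\begin{proof}
The ranges of the $|D|^k$ compositions of $k$ digits cover $X$, and their diameters decrease exponentially in $k$. Hence $X$ has finite upper box dimension, and we only need to show that $\iota(X)\ge\lbox X$. We may assume that $X$ has more than one point.

There are then compositions $g_0,g_1$ of digits whose ranges have distance $\gamma>0$. Choose $c\in(0,1)$ so that $\rho(g_i(x),g_i(y))\ge c\rho(x,y)$, for all $x,y$ and $i=0,1$. For a binary word $w$ let $g_w$ be the corresponding composition. If neither of $w,w'$ is a prefix of the other, the ranges of $g_w$ and $g_{w'}$ have distance at least $\gamma c^{|w|}$. Take a prefix-free family of words $w_n$, $n\ge2$, of length $O(\log n)$. Then $c^{|w_n|}\ge n^{-a}$, for some constant $a$.

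Let $P_n$ be the image under $g_{w_n}$ of a largest subset of $X$ with mutual distances at least $n^a2^{-n}$, and let $K$ be the closure of $\bigcup_nP_n$. As soon as $\gamma n^{-a}\ge2^{-n}$, all points of $P_n$ are $2^{-n}$-isolated in $K$. So, $I_{2^{-n}}(K)\ge N_{n^a2^{-n}}(X)$ for large $n$, which proves the claim.
\end{proof}

No separation condition is needed here. For self-affine carpets whose Hausdorff dimension is smaller than their box dimension \cite{mm}, the inequality in Corollary~\ref{cor-dim} is therefore strict. The last example shows that box or packing dimension cannot replace $\iota$ in Theorem~\ref{thm-iso} either.

\begin{proposition}
There is a compact ultrametric space $X$ with $\Dim\KKK(X)=0$ in which every non-empty open set has lower and upper box dimension $1$.
\end{proposition}
\begin{proof}
The space will be the set of infinite paths of a tree $T\subseteq\{0,1\}^*$, where two paths have distance $2^{-n}$ if their longest common prefix has length $n$. Let $n_j:=(j+1)!$. At \emph{step} $j\ge0$ we select a set $U_j$ of nodes of length at most $n_j$. The empty word is in $T$, and every $w\in T$ has the child $w0$. It also has the child $w1$ exactly if, for some $j$, either $|w|=n_j$, or $n_j\le|w|<n_{j+2}$ and $w$ has a prefix in $U_j$. Note that the nodes of length at most $n_j$ depend only on the steps before $j$.

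The steps are grouped into consecutive \emph{rounds}, and these into \emph{phases} $m=1,2,\dots$, with $2^m+1$ rounds in phase $m$. A round beginning with step $i$ has \emph{level} $n_i$. In a round of level $\ell$ in phase $m$, we let $U_j$ run through all sets that consist of one extension of length $\ell$ in $T$ of each node of length $m$. Each such set is used in three consecutive steps.

Let $v\in T$. For all large $j$, the set $U_j$ contains an extension of $v$. So, $v$ has at least $2^{n-n_j}$ extensions of length $n$, for $n_{j+1}\le n\le n_{j+2}$. As it has at most $2^n$, every cylinder has box dimension $1$.

Now, let $K\in\KKK(X)$ and consider phase $m$. Call a node of length $m$ \emph{full at level $\ell$} if all its extensions of length $\ell$ in $T$ are prefixes of points of $K$. The set of full nodes can only shrink as $\ell$ grows. Hence, in some round of the phase it is the same at the level $\ell$ of this round and at the level $\ell'$ of the next one. In this round there are steps $j,j+1,j+2$ whose common set $U_j$ contains, for each non-full node, an extension that is not a prefix of any point of $K$. Let $n:=n_{j+2}$. Then $n<\ell'$.

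The number $I_{2^{1-n}}(K)$ counts the nodes of length $n$ that are prefixes of exactly one point of $K$. None of them extends a full node, because every node of length $n$ has two children. If $w$ extends a non-full node, is a prefix of a point of $K$, and $n_{j+1}<|w|<n$, then $w$ has only one child. Thus,
\[
I_{2^{1-n_{j+2}}}(K)\le2^{n_{j+1}+1}.
\]
Every phase provides such a $j$, and $n_{j+1}/n_{j+2}\to0$. So, $\iota(X)=0$, and Theorem~\ref{thm-iso} applies.
\end{proof}

\section{Conclusion}\label{sec-conc}

When compact sets are named by trees of multi-ary digits, the size of the hyperspace is governed by how far the digits can fall short of full arity at all levels simultaneously. For cubes and other regular spaces, the only constraint is that the normalised defects are summable. This leads to a test that decides every Hausdorff measure on the hyperspace. The same series determines for which weakly doubling gauge families the Hausdorff dimension of a separable space bounds that of its hyperspace from below.

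The exact formula in terms of isolated points was proved for spaces of locally finite box dimension. For other spaces we have obtained only the lower bounds $\dimH E$ and $\iota(E)$. There, the position of a single omitted cell may carry much information, and counting the omitted cells need not be enough.

\end{document}
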